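\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb,amsthm,cite}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corr}{Corollary}

\begin{document}

\title{Optimal Layering in Gaussian Source Coding with Arbitrarily Fading Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Gaussian source is described at rate $R$ to a decoder whose side information has a random quality unknown to the encoder. Ng, Tian, Goldsmith and Shamai proved that one codeword layer minimizes the expected squared error when the fading density is continuous and quasiconcave, and conjectured that the optimal rate allocation is discrete for every continuous density. The minimum expected distortion $\cD(R)$ and all optimal allocations are determined here for an arbitrary fading distribution. A density with $k$ modes needs at most $k$ layers. The conjecture is false: every allocation with compact, nowhere dense support is the unique optimum for some smooth density. On the other hand, under any distribution the number of layers is at most $2|\cD'(R)|/\cD''(R)$, so it is finite at almost every slope of $\cD$. Finally, under any distribution a single layer is within a factor $\cosh R$ of optimal. These three bounds are sharp. With $K$ layers the factor is at most $\exp(R^2/2K^2)$.
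\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{n} encoder that knows the quality of the decoder's side information can exploit it by binning \cite{wz}. When the side information arrives over a slowly fading channel, the encoder must hedge. It divides its rate among layers, each of which can be decoded only if the channel gain reaches a threshold. In this work we ask where the layers should be placed, how many are needed, and what is lost by using fewer. The source is Gaussian, the distortion is squared error, and the fading distribution is arbitrary.

The rate--distortion function for finitely many degraded side-information states is due to Heegard and Berger \cite{hb}, and its Gaussian form is evaluated in \cite{td}. In \cite{ntgs}, the minimization of expected distortion is cast as a convex program and solved in closed form for two states. The main result of \cite{ntgs} is that a single layer is optimal for a continuous, quasiconcave fading density. Its concluding section conjectures that for other continuous densities the optimal allocation is still discrete, possibly with several layers. The model is extended to joint source--channel coding in \cite{eg}, again for discrete or continuous quasiconcave fading. We know of no earlier resolution of the conjecture. When it is the main channel that fades, a continuum of layers is typically required \cite{ss,tssd,ngge}.

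We show that the problem splits into independent one-dimensional maximizations, one for each increment of precision in the description (Proposition~\ref{p:main}). This gives a bound of $k$ layers for $k$ modes, whose case $k=1$ is the theorem of \cite{ntgs} without the continuity assumption (Proposition~\ref{p:modes}). It also gives smooth counterexamples to the conjecture (Proposition~\ref{p:cantor}), and shows that the conjecture can fail only at rates where the distortion--rate curve has zero curvature (Proposition~\ref{p:curv}). We then find the exact worst-case loss of single-layer coding (Proposition~\ref{p:cosh}), and the best bound for $K$ layers in terms of the rate per layer (Proposition~\ref{p:K}).

Several tools are borrowed. Comparing the density with a constant level under inverse-square weights is the idea of \cite{ntgs}. Our converse follows the MMSE method of \cite{gsv,bpps}. Decomposing a monotone function into its level sets is standard in isotonic regression \cite{bbbb}. Lemma~\ref{l:mono} is a version of the observation of Quah and Strulovici \cite{qs} that a more patient agent stops later. Proposition~\ref{p:K} uses systematic sampling \cite{madow} and Specht's reverse of the arithmetic--geometric mean inequality \cite{specht}.

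Section~\ref{s:model} sets up the model, and Section~\ref{s:min} solves the minimization. Section~\ref{s:layers} studies the number of layers, and Section~\ref{s:few} the cost of restricting it. Section~\ref{s:concl} concludes. The proofs are in the appendices.

\section{System Model}\label{s:model}

\subsection{Source and Side Information}

The source $X^n$ is i.i.d.\ $\mathcal N(0,\sigma_X^2)$, and we write $c\triangleq\sigma_X^{-2}$. The encoder sends one of at most $e^{nR}$ messages. The decoder also observes $S$ and $Y^n=\sqrt S X^n+Z^n$. Here $Z^n$ is i.i.d.\ $\mathcal N(0,1)$, and $S,X^n,Z^n$ are independent. The law $F$ of $S$ is any probability measure on $[0,\infty)$. Let $\cD(R)$ be the infimum of $\frac1n\E\|X^n-\hat X^n\|^2$ over all blocklengths and codes.

\subsection{Rate Allocations}

A \emph{rate allocation} is a finite measure $\rho$ on $[0,\infty)$, where $\rho(B)$ is the rate aimed at the states in $B$. Its total rate is $|\rho|$. Its \emph{number of layers} is the number of points in $\supp\rho$, and it is \emph{discrete} if it is a finite or countable sum of atoms. Put $r(s)=2\rho([0,s])$, with $r(s)=0$ for $s<0$, and define
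\begin{equation}\label{e:D}
D_\rho(s)\triangleq\Bigl(\int_{-c}^s e^{r(s)-r(t)}\,dt\Bigr)^{-1},\qquad J(\rho)\triangleq\int D_\rho\,dF .
\end{equation}
For rates $R_i\ge0$ at finitely many states $s_1<s_2<\cdots$, the values $D_i=D_\rho(s_i)$ satisfy
\begin{equation}\label{e:rec}
D_i^{-1}=e^{2R_i}\bigl(D_{i-1}^{-1}+s_i-s_{i-1}\bigr),\qquad D_0^{-1}=c,\quad s_0=0 .
\end{equation}
By the Heegard--Berger theorem with Gaussian test channels, these distortions can be approached simultaneously at any rate above $\sum_iR_i$ \cite{hb}, \cite[Sec.~III-C]{ntgs}.

We use two other descriptions of an allocation. The precision that it adds in state $s$ is
\[
A(s)\triangleq D_\rho(s)^{-1}-c-s=\int_{-c}^s\bigl(e^{r(s)-r(t)}-1\bigr)dt ,
\]
which is nonnegative, nondecreasing and right-continuous. For $a>0$, its \emph{threshold} is $\theta(a)\triangleq\inf\{s\ge0:A(s)\ge a\}\in[0,\infty]$. Thus $\theta$ is nondecreasing and left-continuous, and $\theta(a)\le s$ if and only if $a\le A(s)$. With $w_a(s)\triangleq(c+s+a)^{-2}$,
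\begin{equation}\label{e:slice}
\frac1{c+s}-\frac1{c+s+A(s)}=\int_0^{A(s)}w_a(s)\,da .
\end{equation}
The next two statements are proved in Appendix~\ref{a:model}.

\begin{lemma}\label{l:rep}
Every allocation satisfies
\begin{equation}\label{e:rate}
2|\rho|=\int_0^\infty\Bigl(\frac1{c+s}-D_\rho(s)\Bigr)ds,\qquad
2\rho(B)=\int_{\theta^{-1}(B)}\frac{da}{c+\theta(a)+a}.
\end{equation}
Every nonnegative, nondecreasing, right-continuous $A$ for which \eqref{e:slice} is integrable in $s$ arises from exactly one allocation. A convex combination of functions $D_\rho$ is again of the form $D_\rho$, with the same combination of total rates.
\end{lemma}

\begin{prop}\label{p:coding}
For every $F$, $\cD(R)=\min_{|\rho|\le R}J(\rho)$. The infimum over allocations with finitely many layers has the same value.
\end{prop}

\section{Minimum Expected Distortion}\label{s:min}

Fix a multiplier $\alpha>0$, and let $\nu$ be the signed measure $dF-\alpha\,ds$. For $a\ge0$ define
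\begin{equation}\label{e:G}
G_{a,\alpha}(s)\triangleq\int_{[s,\infty)}w_a\,d\nu
=\E\Bigl[\frac{\mathbf 1\{S\ge s\}}{(c+S+a)^2}\Bigr]-\frac{\alpha}{c+s+a},\qquad G_{a,\alpha}(\infty)\triangleq0 .
\end{equation}
Integrating \eqref{e:slice} against $\nu$ and using \eqref{e:rate} gives
\begin{equation}\label{e:L}
J(\rho)+2\alpha|\rho|=\E\Bigl[\frac1{c+S}\Bigr]-\int_0^\infty G_{a,\alpha}(\theta(a))\,da .
\end{equation}
So $G_{a,\alpha}(s)$ is the net benefit of making the increment of precision at level $a$ decodable from state $s$ onward. We call $\rho$ \emph{$\alpha$-optimal} if it minimizes \eqref{e:L}.

The function $G_{a,\alpha}$ is upper semicontinuous on $[0,\infty]$, so its set of maximizers $M(a,\alpha)$ is nonempty and compact. A maximizer has $G_{a,\alpha}(s)\ge0$, and the expectation in \eqref{e:G} is at most $(c+s+a)^{-2}$. Hence
\begin{equation}\label{e:bound}
s\in M(a,\alpha),\ s<\infty\quad\Longrightarrow\quad c+s+a\le1/\alpha .
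\end{equation}

The different levels $a$ in \eqref{e:L} are coupled only by the requirement that $\theta$ be nondecreasing. The next lemma shows that this requirement costs nothing. Call $[x,y)$, with $x<y$, \emph{$\alpha$-flat} if the restriction of $\nu$ to it is zero. Such an interval is bounded, and every $G_{a,\alpha}$ is constant on $[x,y]$. The results of this section are proved in Appendix~\ref{a:main}.

\begin{lemma}\label{l:mono}
Let $a<b$, $y\in M(a,\alpha)$ and $x\in M(b,\alpha)$. Then either $y\le x$, or $[x,y)$ is $\alpha$-flat.
\end{lemma}

\begin{prop}\label{p:main}
Let $F$ be any fading distribution. Then $\cD$ is convex and continuously differentiable on $(0,\infty)$, with $\alpha(R)\triangleq-\cD'(R)/2>0$, and
\begin{equation}\label{e:main}
\cD(R)=\max_{\alpha>0}\Bigl\{\E\Bigl[\frac1{c+S}\Bigr]-2\alpha R-\int_0^\infty\max_{s\in[0,\infty]}G_{a,\alpha}(s)\,da\Bigr\}.
\end{equation}
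An allocation is $\alpha$-optimal if and only if $\theta(a)\in M(a,\alpha)$ for almost every $a$. It is optimal at rate $R>0$ if and only if $|\rho|=R$ and it is $\alpha$-optimal for some $\alpha$, in which case $\alpha=\alpha(R)$. If no interval is $\alpha(R)$-flat, the optimal allocation is unique.
\end{prop}

The following properties are used in the next section.

\begin{lemma}\label{l:supp}
Let $\rho$ be $\alpha$-optimal.
\begin{enumerate}
\item[(a)] For every $a>0$, both $\theta(a)$ and $\theta(a^+)$ lie in $M(a,\alpha)$. Every point of $\supp\rho$ lies in $M(a,\alpha)$ for some $a\ge0$. In particular, $\supp\rho\subset[0,1/\alpha]$.
\item[(b)] If $[x,y)$ is $\alpha$-flat, the part of $\rho$ on $[x,y]$ can be replaced by one atom of the same mass in $[x,y]$, preserving $\alpha$-optimality. If also $\rho((x,y))>0$, then $\alpha(\cdot)$ is constant near $|\rho|$.
\item[(c)] If $x<y$ and $[x,y]\subset\supp\rho$, then $[x,y)$ is $\alpha$-flat.
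\end{enumerate}
\end{lemma}

\section{Rate Allocation Under Multimodal Fading}\label{s:layers}

\subsection{Densities with Finitely Many Modes}

A density $f$ has \emph{at most $k$ modes} if each set $\{f\ge\alpha\}$, $\alpha>0$, is a union of at most $k$ intervals. Quasiconcavity is the case $k=1$. The proof of the following bound is in Appendix~\ref{a:modes}.

\begin{prop}\label{p:modes}
Suppose that $F$ has a density $f$, not necessarily continuous, and that $\{f\ge\alpha(R)\}$ is a union of at most $k$ intervals. Then some optimal allocation at rate $R$ has at most $k$ layers. In particular, $k$ layers suffice at every rate if $f$ has at most $k$ modes. For every $k$ and $R>0$, some smooth density with $k$ modes requires $k$ layers.
\end{prop}

If $f$ is continuous, Lemma~\ref{l:supp}(a) shows that every layer $s>0$ satisfies $f(s)=\alpha(R)$ and $s\le1/\alpha(R)$. So the number of layers is finite whenever $f$ is real-analytic on $[0,\infty)$, as for a finite mixture of Rician densities.

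\subsection{Non-Discrete Rate Allocation}

Smoothness cannot replace analyticity here. The next proposition, proved in Appendix~\ref{a:cantor}, identifies exactly which allocations can be forced.

\begin{prop}\label{p:cantor}
Fix any source variance.
\begin{enumerate}
\item[(a)] A nonzero allocation $\rho$ is the unique optimum at rate $|\rho|$ for some fading distribution if and only if $\supp\rho$ is compact and nowhere dense. The distribution can then be taken to have a positive $C^\infty$ density.
\item[(b)] For any $0<R_1<R_2$, there is a positive $C^\infty$ density for which no discrete allocation is optimal at any rate in $[R_1,R_2]$.
\end{enumerate}
\end{prop}

Taking $\rho$ to be $R$ times the Cantor measure disproves the conjecture of \cite{ntgs} at any given rate: the only optimal allocation has no atoms at all. The optimum can even be absolutely continuous, since $\rho$ may be uniform on a Cantor set of positive length.

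\subsection{Number of Layers and Curvature}

A form of the conjecture nevertheless holds for every distribution. Each layer must absorb a definite amount of extra rate when the multiplier falls, so many layers make $\cD$ nearly linear. The proofs are in Appendix~\ref{a:curv}.

\begin{prop}\label{p:curv}
Let $F$ be arbitrary, and let an optimal allocation at rate $R>0$ have $N\le\infty$ layers. Then
\begin{equation}\label{e:curv}
\limsup_{\tilde R\to R}\frac{|\log\alpha(\tilde R)-\log\alpha(R)|}{|\tilde R-R|}\le\frac2N .
\end{equation}
In particular, $N=\infty$ forces $\cD''(R)=0$, and wherever $\cD''(R)$ exists and is positive,
\begin{equation}\label{e:N}
N\le\frac{2\,|\cD'(R)|}{\cD''(R)} .
\end{equation}
For every finite $N$ and every $R>0$, some distribution attains equality in \eqref{e:N}.
\end{prop}

\begin{corr}\label{c:ae}
For any $F$, let $\mathcal E$ be the set of rates at which some optimal allocation has infinitely many layers. The set of slopes $\cD'(\mathcal E)$ has Lebesgue measure zero. The complement of $\mathcal E$ has positive measure in every interval on which $\cD$ is not affine.
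\end{corr}

By Proposition~\ref{p:cantor}(b), ``almost every slope'' cannot be replaced by ``almost every rate.''

\section{Single-Layer and $K$-Layer Rate Allocation}\label{s:few}

Let $\cD_K(R)$ be the infimum of $J(\rho)$ over allocations with $|\rho|\le R$ and at most $K$ layers. For quasiconcave densities $\cD_1=\cD$. The counterpart for arbitrary distributions is proved in Appendix~\ref{a:cosh}.

\begin{prop}\label{p:cosh}
For every $R>0$ and every source variance,
\[
\sup_F\ \frac{\cD_1(R)}{\cD(R)}=\cosh R .
\]
\end{prop}

At one bit per symbol, for example, a single layer increases the distortion by at most $25\%$ under any fading. For several layers, define
\[
\varphi_\delta(x)\triangleq e^{\delta x}\bigl(1-x+xe^{-\delta}\bigr),\qquad
\kappa(\delta)\triangleq\max_{0\le x\le1}\varphi_\delta(x).
\]
The number $\kappa(\delta)$ is Specht's ratio at $e^\delta$ \cite{specht}. We have $\varphi_\delta(1/2)=\cosh(\delta/2)$, and Hoeffding's lemma for a Bernoulli variable \cite{hoeff} states that $\varphi_\delta(x)\le e^{\delta^2/8}$. The next result is proved in Appendix~\ref{a:K}.

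\begin{prop}\label{p:K}
For $R>0$, $K\ge1$ and $\delta=2R/K$,
\[
\cosh\frac RK\ \le\ \sup_{j\in\mathbb N,\ j\ge K}\varphi_\delta(K/j)\ \le\ \sup_F\frac{\cD_K(R)}{\cD(R)}\ \le\ \kappa(\delta)\ \le\ \exp\frac{R^2}{2K^2}.
\]
\end{prop}

The worst-case factor is therefore $1+R^2/(2K^2)+O(R^4/K^4)$ as $R/K\to0$. Since the fractions $K/j$ are dense in $[0,1]$, $\kappa(2R/K)$ is the best bound that depends only on $R/K$.

\section{Conclusions}\label{s:concl}

We determined the minimum expected distortion and the optimal rate allocations for every fading distribution of the side information. The number of layers needed is bounded by the number of modes of the density, and also by the curvature of the distortion--rate function. Discreteness can fail for smooth densities, even over an interval of rates, but only on a null set of slopes. The worst-case loss of a single layer is exactly $\cosh R$. For a fixed pair $(K,R)$ with $K\ge2$, the exact worst case is in general only bracketed by Proposition~\ref{p:K}.

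\appendices

\section{Proofs of Lemma~\ref{l:rep} and Proposition~\ref{p:coding}}\label{a:model}

\begin{IEEEproof}[Proof of Lemma~\ref{l:rep}]
By \eqref{e:D}, $D_\rho$ is almost everywhere the logarithmic derivative of $\int_{-c}^se^{-r}$. Hence $c\exp\int_0^sD_\rho=\int_{-c}^se^{-r}$, and
\[
\int_0^s\Bigl(\frac1{c+t}-D_\rho(t)\Bigr)dt=-\log\Bigl(\frac1{c+s}\int_{-c}^se^{-r}\Bigr)\longrightarrow2|\rho|\quad(s\to\infty).
\]
It also follows that $D=D_\rho$ satisfies
\begin{equation}\label{e:inv}
e^{-r(s)}=cD(s)\exp\int_0^sD .
\end{equation}
So $A$ determines $\rho$.

Conversely, given $A$, put $D=1/(c+s+A)$ and define $\rho$ by the second formula in \eqref{e:rate}. Since $1/(c+\theta(a)+a)=\int_{\theta(a)}^\infty w_a$, Fubini's theorem shows that $\rho$ is finite and that
\[
r(s)=\int_0^\infty\!\!\int_0^{\min(A(s),A(t))}\!w_a(t)\,da\,dt
=\int_0^s\Bigl(\frac1{c+t}-D(t)\Bigr)dt+\log\frac{c+s+A(s)}{c+s}.
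\]
This is \eqref{e:inv}. Integrating it gives $\int_{-c}^se^{-r}=c\exp\int_0^sD$, so $D=D_\rho$.

Finally, $A$ is nonnegative and nondecreasing exactly when $D(0)\le1/c$ and $D(t)\le D(s)/(1+(t-s)D(s))$ for $s<t$. The right side is concave in $D(s)$, so convex combinations preserve these conditions. The total rate is affine in $D$ by \eqref{e:rate}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{p:coding}]
We use two known identities. Let $V$ be a random vector with finite moments, let $V_s=\sqrt sV+Z^n$, and let $\Phi_s=\mathrm{Cov}(V|V_s)$. Then $\frac d{ds}I(V;V_s)=\frac12\E\tr\Phi_s$ \cite{gsv}, and $\frac d{ds}\E\tr\Phi_s=-\E\tr\Phi_s^2$ \cite{pp,bpps}.

Apply them to $X^n$ conditioned on each value of the message $W$. Let $Y_s^n=\sqrt sX^n+Z^n$, and let $d(s)>0$ be the per-symbol MMSE of $X^n$ given $(W,Y_s^n)$. Then $d(0)\le1/c$, and $d'\le-d^2$ by Cauchy--Schwarz. So $1/d(s)-c-s$ is nonnegative and nondecreasing. Moreover, for every $s$,
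\[
nR\ge I(W;Y_s^n)=I(X^n;Y_s^n)-I(X^n;Y_s^n|W)=\frac n2\int_0^s\Bigl(\frac1{c+t}-d(t)\Bigr)dt .
\]
By Lemma~\ref{l:rep}, $d=D_\rho$ with $|\rho|\le R$. This proves the converse.

For achievability, let $0<|\rho|\le R$. The functions $(1-1/m)\lfloor mr\rfloor/m$ define finite-layer allocations of rate below $R$. Their costs tend to $J(\rho)$ as $m\to\infty$, by \eqref{e:D} and bounded convergence. For each of them, use \eqref{e:rec} on a finite grid containing $0$ and all its layers. A decoder in any other state adds noise to simulate the nearest grid point below it. As the grid is refined and extended, the expected distortion tends to the cost of that allocation.

To see that the minimum is attained, take a minimizing sequence. By Helly's theorem, its functions $r$ converge pointwise along a subsequence. Making the limit right-continuous raises it at countably many points, which can only lower the distortion in \eqref{e:D}.
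\end{IEEEproof}

\section{Proofs of Lemma~\ref{l:mono}, Proposition~\ref{p:main} and Lemma~\ref{l:supp}}\label{a:main}

\begin{IEEEproof}[Proof of Lemma~\ref{l:mono}]
Suppose $x<y$. For $t\in[x,y)$ put
\[
H(t)=G_{a,\alpha}(y)-G_{a,\alpha}(t)=-\int_{[t,y)}w_a\,d\nu\ \ge0 .
\]
The ratio $h=w_b/w_a$ is positive and bounded, with $h'>0$. Writing $h(s)=h(x)+\int_x^sh'$ and applying Fubini's theorem,
\[
0\le G_{b,\alpha}(x)-G_{b,\alpha}(y)=\int_{[x,y)}hw_a\,d\nu=-h(x)H(x)-\int_x^yh'(t)H(t)\,dt .
\]
Thus $H(x)=0$ and $H=0$ almost everywhere. As $H$ is left-continuous, it vanishes on $[x,y)$, and therefore so does $\nu$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{p:main}]
The function $a\mapsto\min M(a,\alpha)$ is nondecreasing, because in the flat case of Lemma~\ref{l:mono} the point $x$ also belongs to $M(a,\alpha)$. By \eqref{e:bound} it is infinite for $a>1/\alpha$. Its left-continuous version is thus the threshold of a bounded $A$, and hence of an allocation. This allocation maximizes the integrand in \eqref{e:L} for almost every $a$. That proves the description of $\alpha$-optimal allocations, and shows that the expression in braces in \eqref{e:main} equals $\min_\rho\{J(\rho)+2\alpha|\rho|\}-2\alpha R\le\cD(R)$.

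By Lemma~\ref{l:rep} and Proposition~\ref{p:coding}, $\cD$ is convex and $0<\cD(R)\le e^{-2R}/c$. So every subgradient at $R>0$ is negative, and an optimal $\rho$ has $|\rho|=R$. If $-2\alpha$ is such a subgradient, every allocation $\tilde\rho$ satisfies
\[
J(\tilde\rho)+2\alpha|\tilde\rho|\ge\cD(|\tilde\rho|)+2\alpha|\tilde\rho|\ge\cD(R)+2\alpha R .
\]
Hence $\rho$ is $\alpha$-optimal and \eqref{e:main} holds. Conversely, an $\alpha$-optimal allocation is clearly optimal at its own rate.

A nonzero $\alpha$-optimal allocation determines $\alpha$. Indeed, $A$ is bounded by \eqref{e:bound}. Replacing $A$ by $\beta A$ and differentiating $J+2\alpha|\rho|$ at $\beta=1$ gives $\int AD_\rho^2\,dF=\alpha\int AD_\rho^2\,ds$. The subgradient is therefore unique, and $\cD$ is continuously differentiable.

If no interval is $\alpha$-flat, then $\max M(a,\alpha)\le\min M(b,\alpha)$ for $a<b$. So $M(a,\alpha)$ is a singleton for all but countably many $a$, and this determines $\rho$.
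\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{l:supp}]
(a) The function $G_{a,\alpha}(s)$ is upper semicontinuous in $s$, and continuous in $a$ uniformly in $s$. So $\{(a,s):s\in M(a,\alpha)\}$ is closed. It contains $(a,\theta(a))$ for almost every $a$, and hence all limits of such pairs. By \eqref{e:rate}, $\supp\rho$ is the closure of the set of finite values of $\theta$. These values are taken at $a\le1/\alpha$, and the claim follows.

(b) Assume $\rho([x,y])>0$. For $z\in[x,y]$, change $\theta(a)$ to $z$ whenever $\theta(a)\in[x,y]$. The result is nondecreasing and still $\alpha$-optimal. By \eqref{e:rate}, the allocation outside $[x,y]$ is unchanged. The total rate is continuous in $z$, at least $|\rho|$ at $z=x$, and at most $|\rho|$ at $z=y$. So some $z$ gives exactly $|\rho|$. If $\rho((x,y))>0$, both inequalities are strict, and every rate near $|\rho|$ has an $\alpha$-optimal allocation.

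(c) Let $x\le s<t\le y$. By (a), there are $a,b$ with $\int_{[s,t)}w_a\,d\nu\ge0\ge\int_{[s,t)}w_b\,d\nu$. On $[s,t)$, both $w_a/w_a(s)$ and $w_b/w_b(s)$ are within $2(t-s)/c$ of $1$. Thus
\[
|\nu([s,t))|\le\tfrac2c\,(t-s)\,|\nu|([s,t)).
\]
Summing over finer and finer partitions shows that $\nu$ gives zero mass to every such interval $[s,t)$.
\end{IEEEproof}

\section{Proof of Proposition~\ref{p:modes}}\label{a:modes}

\begin{IEEEproof}
Let $\rho$ be optimal and $\alpha=\alpha(R)$. Let $I_j$ be the components of $\{f\ge\alpha\}$, with left endpoints $l_j$. A point $s\in\supp\rho$ maximizes some $G_{a,\alpha}$. If $s$ were neither in some $I_j$ nor equal to some $l_j$, then $f<\alpha$ just to its right, and $G_{a,\alpha}$ would increase strictly there. If $s\in I_j$, then
\[
0\ge G_{a,\alpha}(l_j)-G_{a,\alpha}(s)=\int_{l_j}^s(f-\alpha)w_a ,
\]
so $f=\alpha$ almost everywhere on $[l_j,s)$. Therefore $\supp\rho$ is covered by at most $k$ sets, each a point or the closure of an $\alpha$-flat interval. Applying Lemma~\ref{l:supp}(b) to each interval leaves at most $k$ layers. Sharpness is shown in Appendix~\ref{a:cantor}.
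\end{IEEEproof}

\section{Proof of Proposition~\ref{p:cantor}}\label{a:cantor}

A \emph{gap} of a nonempty compact set $C$ is a component $(u,v)$ of $[\min C,\infty)\setminus C$. The last gap has $v=\infty$.

\begin{IEEEproof}
\emph{Necessity in (a).} The support is compact by Lemma~\ref{l:supp}(a). If it contained an interval, parts (c) and (b) of that lemma would give a second optimum.

\emph{Construction.} Let $\rho\ne0$, and let $C\subset[0,\infty)$ be a compact set containing $\supp\rho$. On each gap $(u,v)$ of $C$, the function $A$ has a constant value $b$. We construct a smooth $g>-1$ that vanishes on $C$ and is negative on $[0,\min C)$. On each gap it will be positive on some $(u,z)$ and negative on $(z,v)$, with
\begin{equation}\label{e:bal}
\int_u^vg\,w_b=0 .
\end{equation}
Let $\psi_{x,y}(s)=\exp\bigl(-1/((s-x)(y-s))\bigr)$ on $(x,y)$, and zero elsewhere.
\begin{itemize}
\item On $[0,\min C)$, put $g(s)=-\exp(-1/(\min C-s))$.
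\item On the $m$th bounded gap, with midpoint $z$, put $g=\eta_m(\psi_{u,z}-\beta_m\psi_{z,v})$. Choose $\beta_m>0$ to satisfy \eqref{e:bal}. Then choose $\eta_m>0$ so that the derivatives of orders $0,\dots,m$ are at most $2^{-m}$ in absolute value.
\item On the last gap, let $z=u+1$. Put $g(s)=-\exp(-(s-z)^{-4})$ for $s>z$, and $g=\beta\psi_{u,z}$ on $(u,z]$, with $\beta>0$ chosen to satisfy \eqref{e:bal}.
\end{itemize}
Each piece, extended by zero, is smooth, and their sum converges uniformly with all derivatives. The function $1+g$ is positive and integrable. Let $f=\alpha(1+g)$, where $\alpha$ is the normalizing constant. For this $\alpha$ we have $d\nu=\alpha g\,ds$.

\emph{The maximizers.} On a gap, \eqref{e:bal} gives
\[
\int_u^vgw_a=\int_u^vg\,w_b\Bigl(\frac{w_a}{w_b}-\frac{w_a(z)}{w_b(z)}\Bigr).
\]
The ratio $w_a/w_b$ is strictly decreasing if $a<b$ and strictly increasing if $a>b$. So the integral is positive in the first case and negative in the second. By the sign pattern of $g$,
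\begin{equation}\label{e:sign}
\int_u^xgw_a>0\quad(a<b,\ u<x\le v),\qquad \int_x^vgw_a<0\quad(a>b,\ u\le x<v).
\end{equation}
Fix $a>0$ different from the countably many gap values $b$. Then $\theta(a)\in C\cup\{\infty\}$. Gaps to its right have $b>a$, and gaps to its left have $b<a$. In
\[
G_{a,\alpha}(\theta(a))-G_{a,\alpha}(s)=\alpha\int_{\theta(a)}^sgw_a ,
\]
every gap met by the oriented integral contributes a positive amount, by \eqref{e:sign}. So does $[0,\min C)$. Hence $M(a,\alpha)$ is the connected component of $C\cup\{\infty\}$ containing $\theta(a)$, and $\rho$ is $\alpha$-optimal.

\emph{Sufficiency in (a).} Take $C=\supp\rho$. Its components are points, so $\rho$ is the only $\alpha$-optimal allocation. By Proposition~\ref{p:main}, it is the unique optimum at rate $|\rho|$. If $C$ has $k$ points, then $f$ is piecewise monotone with exactly $k$ peaks. This proves the last assertion of Proposition~\ref{p:modes}.

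\emph{Part (b).} Let $b=ce^{2R_2}$, and choose $\ell>0$ with $\log(1+b/(c+\ell))\le R_1$. Let $\rho_1$ be an atomless measure of mass $R_1/2$ on a Cantor set in $(\ell,\infty)$. Let $\rho$ be $\rho_1$ plus an atom of mass $\frac12\log(1+b/c)>R_2$ at $0$, so that $A(0)=b$. Apply the construction with $C=[0,\ell]\cup\supp\rho_1$.

Then $M(a,\alpha)=[0,\ell]$ for almost every $a<b$, and $M(a,\alpha)=\{\theta(a)\}$ for almost every $a>b$. By \eqref{e:rate}, every $\alpha$-optimal allocation equals $\rho_1$ on $(\ell,\infty)$, so none is discrete. Using a common threshold $z\in[0,\ell]$ for $a\le b$ gives total rate $\frac12\log(1+b/(c+z))+R_1/2$, which covers $[R_1,R_2]$. Thus $\alpha(R)=\alpha$ throughout that interval.
\end{IEEEproof}

\section{Proofs of Proposition~\ref{p:curv} and Corollary~\ref{c:ae}}\label{a:curv}

\begin{IEEEproof}[Proof of Proposition~\ref{p:curv}]
For $x<y\le\infty$ and $a<b$, define
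\[
\bar f_a(x,y)=\frac{\int_{[x,y)}w_a\,dF}{\int_x^yw_a\,ds},\qquad
Q(x,y;a,b)=\int_x^y\!\!\int_a^bw_t(s)\,dt\,ds=\log\frac{(c+x+b)(c+y+a)}{(c+x+a)(c+y+b)},
\]
with limits understood when $y=\infty$. The difference $G_{a,\alpha}(x)-G_{a,\alpha}(y)$ has the sign of $\bar f_a(x,y)-\alpha$. On $[x,y)$ the ratio $w_b/w_a$ is smallest at $x$. Also $\int_x^yw_a=(y-x)/((c+x+a)(c+y+a))$. These two facts give
\begin{equation}\label{e:Q}
\bar f_b(x,y)\ge e^{-Q(x,y;a,b)}\,\bar f_a(x,y).
\end{equation}

Let $\rho$ be the given allocation and $\alpha=\alpha(R)$. If $\supp\rho$ contains an interval, then $\alpha(\cdot)$ is constant near $R$ by Lemma~\ref{l:supp}, and \eqref{e:curv} holds. Otherwise there is a gap between any two support points, so $\supp\rho$ has $N$ gaps, counting the last one.

Let $\tilde\rho$ be optimal at $\tilde R$, with $\tilde A,\tilde\theta,\tilde\alpha$ defined accordingly. Put $\tau=|\log(\tilde\alpha/\alpha)|$, which tends to $0$ as $\tilde R\to R$. We may assume $\tau>0$. The difference $G_{a,\tilde\alpha}(s)-G_{a,\alpha}(s)=(\alpha-\tilde\alpha)/(c+s+a)$ is strictly monotone in $s$. Hence $\tilde\theta\le\theta$ if $\tilde\alpha<\alpha$, and $\tilde\theta\ge\theta$ if $\tilde\alpha>\alpha$. In both cases, by \eqref{e:slice} and \eqref{e:rate},
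\begin{equation}\label{e:area}
2|\tilde R-R|=\int_0^\infty\Bigl|\int_{A(s)}^{\tilde A(s)}w_a(s)\,da\Bigr|\,ds .
\end{equation}
Fix $\eta\in(0,1)$ and a gap $(u,v)$, on which $A=b>0$. Then $\theta(b)=u$ and $\theta(b^+)=v$, so $u,v\in M(b,\alpha)$. We show that this gap contributes at least $(1-\eta)\tau$ to \eqref{e:area} when $\tau$ is small.

Suppose $\tilde\alpha<\alpha$. Choose $a>b$ with $Q(u,v;b,a)=(1-\eta)\tau$. As $\tau\to0$ we have $a\downarrow b$ and $\theta(a)\to v$, so eventually $Q(u,\theta(a);b,a)<\tau$. For $y\in(u,\theta(a)]$ we have $\bar f_b(u,y)\ge\alpha$, and \eqref{e:Q} gives $\bar f_a(u,y)>e^{-\tau}\alpha=\tilde\alpha$. Thus $y\notin M(a,\tilde\alpha)$. Since $\tilde\theta(a)\le\theta(a)$, it follows that $\tilde\theta(a)\le u$. So $\tilde A\ge a$ on the gap, as required.

Suppose $\tilde\alpha>\alpha$. Choose $a<b$ with $Q(u,v;a,b)=(1-\eta)\tau$. Now $\theta(a)\to u$, so eventually $Q(\theta(a),v;a,b)<\tau$. For $x\in[\theta(a),v)$ we have $\bar f_b(x,v)\le\alpha$, and \eqref{e:Q} gives $\bar f_a(x,v)<\tilde\alpha$. Thus $x\notin M(a,\tilde\alpha)$, and $\tilde\theta(a)\ge v$. So $\tilde A<a$ on the gap, as required.

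Summing over any finite number $m\le N$ of gaps gives $2|\tilde R-R|\ge m(1-\eta)\tau$ for $\tilde R$ near $R$. This proves \eqref{e:curv}, and \eqref{e:N} follows from $\alpha=-\cD'/2$.

For equality, take any allocation of rate $R$ with layers $s_1<\dots<s_N$. Put $b_i=A(s_i)$ and $s_{N+1}=\infty$. Let $F$ have atoms only at the $s_i$, with masses chosen so that all $\bar f_{b_i}(s_i,s_{i+1})$ have a common value $\alpha$. Then \eqref{e:Q} is an equality on each $[s_i,s_{i+1})$, and all maximizers lie among $s_1,\dots,s_{N+1}$. For $\tilde\alpha$ near or equal to $\alpha$, the roots $\tilde b_i$ of the decreasing functions $a\mapsto\bar f_a(s_i,s_{i+1})-\tilde\alpha$ are positive and increasing in $i$. So the $\tilde\alpha$-optimal allocation has $\tilde A=\tilde b_i$ on $[s_i,s_{i+1})$. Each gap contributes exactly $\tau$ to \eqref{e:area}, and $2|\tilde R-R|=N\tau$.
\end{IEEEproof}

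\begin{IEEEproof}[Proof of Corollary~\ref{c:ae}]
On $\mathcal E$ we have $\cD''=0$, and a real function maps the zero set of its derivative to a null set. Since $N\ge1$ at every rate, \eqref{e:curv} also shows that $\log\alpha$ is Lipschitz. On an interval where it is not constant, its derivative is therefore nonzero on a set of positive measure.
\end{IEEEproof}

\section{Proof of Proposition~\ref{p:cosh}}\label{a:cosh}

\begin{IEEEproof}
The lower bound is the case $K=1$ of the example in Appendix~\ref{a:K}. For the upper bound, put $\epsilon=e^{-2R}$ and $\gamma=\cosh R$. By Proposition~\ref{p:coding}, it suffices to prove $\cD_1(R)\le\gamma J(\rho)$ when $\rho$ has finitely many layers $s_1<\dots<s_N$ and $|\rho|\le R$. We construct a mixture of single-layer allocations whose distortion is at most $\gamma D_\rho(s)$ in every state $s$.

\emph{The mixture.} Define
\[
y(s)=(c+s)D_\rho(s),\qquad p(s)=\frac1{c+s}\int_{-c}^se^{-r},\qquad\text{so that}\quad p\,y=e^{-r}.
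\]
Let $y_k$ be the function $y$ for a single layer of rate $R$ at $s_k$. It equals $1$ before $s_k$, equals $\epsilon$ at $s_k$, and then increases toward $1$. Put
\[
Y(s)=1-\sum_k\pi_k\bigl(1-y_k(s)\bigr),
\]
where, successively, $\pi_i$ is the least nonnegative number for which $Y(s_i)\le\gamma y(s_i)$. Let $m_i=\pi_1+\dots+\pi_i$. We claim that $m_N\le1$.

Granting the claim, $Y(s)/(c+s)$ is a convex combination of the distortions of single layers and of the zero allocation. By Lemma~\ref{l:rep}, it equals $1/(c+s+B(s))$ with $B\ge0$ nondecreasing. The inequality $c+s+A(s)\le\gamma(c+s+B(s))$ holds for $s<s_1$ and at each $s_i$. It persists up to the next layer, because $A$ is constant there and $\gamma\ge1$. Integrating against $F$ shows that some member of the mixture has cost at most $\gamma J(\rho)$.

\emph{The invariants.} To prove the claim, put
\[
\zeta_i=(1-\epsilon)m_i,\qquad\xi(s)=\sum_{k:\,s_k\le s}\pi_k\bigl(y_k(s)-\epsilon\bigr),\qquad
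\Gamma_j(x)=\epsilon\Bigl(\frac{j\gamma}{j-1+\epsilon+x}\Bigr)^j .
\]
The functions $p$ and $\xi\ge0$ are continuous, and $Y(s_i)=1-\zeta_i+\xi(s_i)$. We prove by induction on $i$ that, for all integers $j\ge1$,
\begin{align}
&p(s_i)\le\Gamma_j(\xi(s_i)),\tag{P$_i$}\\
&m_i\le1\quad\text{and}\quad e^{-r(s_i)}\le\Gamma_j(\zeta_i).\tag{Q$_i$}
\end{align}

The inequality $\Gamma_j(0)\ge1$ is equivalent to $\varphi_{2R}(1/j)\le\gamma$. For $j=1$ it holds because $\varphi_{2R}(1)=1$. For $j\ge2$ it holds because $\log\varphi_{2R}$ is concave, has slope $2R-2\tanh R>0$ at $1/2$, and $\varphi_{2R}(1/2)=\gamma$. This gives (P$_1$), and also (Q$_0$) with the conventions $m_0=0$ and $r(s_0)=0$.

\emph{(P$_i$) and (Q$_{i-1}$) imply (Q$_i$).} This is immediate if $\pi_i=0$. Otherwise, with $\xi=\xi(s_i)$, we have $1-\zeta_i+\xi=\gamma y(s_i)>0$. So for every $j\ge1$,
\begin{equation}\label{e:tight}
\epsilon\le e^{-r(s_i)}=p(s_i)y(s_i)\le\Gamma_j(\xi)\,\frac{1-\zeta_i+\xi}{\gamma}.
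\end{equation}
The case $j=1$ gives $\zeta_i\le1-\epsilon$, that is, $m_i\le1$. By the arithmetic--geometric mean inequality,
\[
(1-\zeta_i+\xi)\Bigl(\frac{j-1+\epsilon+\zeta_i}{j}\Bigr)^j\le\Bigl(\frac{j+\epsilon+\xi}{j+1}\Bigr)^{j+1}.
\]
Hence \eqref{e:tight} with index $j+1$ gives $e^{-r(s_i)}\le\Gamma_j(\zeta_i)$.

\emph{(P$_i$) and (Q$_i$) imply (P$_{i+1}$).} Write $m=m_i$. If $m=0$, then $\xi(s_{i+1})=0$ and $p\le1\le\Gamma_j(0)$. Otherwise let $\lambda=(c+s_i)/(c+s_{i+1})$. Directly from the definitions,
\[
p(s_{i+1})=\lambda p(s_i)+(1-\lambda)e^{-r(s_i)},\qquad
\frac1{y_k(s_{i+1})}=\frac\lambda{y_k(s_i)}+1-\lambda\quad(k\le i).
\]
On $[s_i,s_{i+1}]$ put $H=\sum_{k\le i}\pi_ky_k=\xi+\epsilon m$, so that $0<H\le m\le1$. Jensen's inequality for the concave map $t\mapsto t/(\lambda+(1-\lambda)t)$, with weights $\pi_k/m$, gives
\[
\frac1{H(s_{i+1})}\ge\frac\lambda{H(s_i)}+\frac{1-\lambda}m .
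\]
Let $\beta=j-1+\epsilon(1-m)\ge j-1$, and consider
\[
\Psi(z)=\Gamma_j(1/z-\epsilon m)=\epsilon(j\gamma)^j\Bigl(\frac z{1+\beta z}\Bigr)^j .
\]
This function is increasing. Its second derivative has the sign of $j-1-2\beta z$, so it is concave for $z\ge1$. Therefore
\[
\Gamma_j(\xi(s_{i+1}))=\Psi\Bigl(\frac1{H(s_{i+1})}\Bigr)
\ge\lambda\Gamma_j(\xi(s_i))+(1-\lambda)\Gamma_j(\zeta_i)\ge p(s_{i+1}).
\]
This completes the induction, and (Q$_N$) contains the claim.
\end{IEEEproof}

\section{Proof of Proposition~\ref{p:K}}\label{a:K}

\begin{IEEEproof}
\emph{Upper bound.} Let $\rho$ be optimal and let $U$ be uniform on $[0,1)$. The function
\[
\tilde r(s)=\delta\lfloor r(s)/\delta+U\rfloor
\]
defines a random allocation $\tilde\rho$ with at most $K$ layers and rate at most $R$. Also $\E\tilde r(s)=r(s)$.

Fix $s$. By \eqref{e:D}, $D_\rho(s)/D_{\tilde\rho}(s)$ is the average of $e^{\Delta(t)}$ under the probability density $D_\rho(s)e^{r(s)-r(t)}$ on $[-c,s]$, where $\Delta(t)=\tilde r(s)-\tilde r(t)-r(s)+r(t)$. Since $\E\Delta(t)=0$, Jensen's inequality gives $\E\log D_{\tilde\rho}(s)\le\log D_\rho(s)$.

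Next, $\tilde r(s)-\tilde r(t)$ equals $\delta\lfloor(r(s)-r(t))/\delta\rfloor$ or exceeds it by $\delta$. So $T=\log D_{\tilde\rho}(s)$ lies in a deterministic interval $[z-\delta,z]$. Write $\E T=z-\delta x$ with $x\in[0,1]$. Bounding the exponential by its chord,
\[
\E D_{\tilde\rho}(s)\le e^z(1-x+xe^{-\delta})=\varphi_\delta(x)\,e^{\E T}\le\kappa(\delta)D_\rho(s).
\]
Integrating against $F$, some value of $U$ gives $J(\tilde\rho)\le\kappa(\delta)\cD(R)$.

\emph{Lower bound.} Fix $j\ge K$ and $L>1$. Take $j$ states with $c+s_i=cL^{i-1}$ and probabilities proportional to $c+s_i$. Then $J(\rho)$ is proportional to $\sum_iy(s_i)$, where $y(s)=(c+s)D_\rho(s)$. Placing rate $R/j$ at each state gives $\sum_iy(s_i)\le je^{-2R/j}$.

For any $\rho$ with $|\rho|\le R$, let $\rho_1=\rho(\{0\})$ and $\rho_i=\rho((s_{i-1},s_i])$ for $i\ge2$. Splitting the integral in \eqref{e:D} at $s_{i-1}$ gives $1/y(s_i)\le e^{2\rho_i}+e^{2R}/L$, which also holds for $i=1$. Hence $y(s_i)\ge e^{-2\rho_i}-e^{2R}/L$. If $\rho$ has at most $K$ layers, at most $K$ of the $\rho_i$ are nonzero. By convexity,
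\[
\sum_iy(s_i)\ge j-K+Ke^{-\delta}-je^{2R}/L .
\]
Letting $L\to\infty$ shows that the supremum of $\cD_K/\cD$ is at least $\varphi_\delta(K/j)$. The choice $j=2K$ gives $\cosh(R/K)$.
\end{IEEEproof}

\begin{thebibliography}{99}
\bibitem{wz} A.~D. Wyner and J.~Ziv, ``The rate-distortion function for source coding with side information at the decoder,'' \emph{IEEE Trans. Inf. Theory}, vol.~22, no.~1, 1976.
\bibitem{hb} C.~Heegard and T.~Berger, ``Rate distortion when side information may be absent,'' \emph{IEEE Trans. Inf. Theory}, vol.~31, no.~6, 1985.
\bibitem{td} C.~Tian and S.~N. Diggavi, ``Side-information scalable source coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~12, 2008.
\bibitem{ntgs} C.~T.~K. Ng, C.~Tian, A.~J. Goldsmith, and S.~Shamai (Shitz), ``Minimum expected distortion in Gaussian source coding with fading side information,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~9, 2012; arXiv:0812.3709.
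\bibitem{eg} I.~Estella Aguerri and D.~G\"und\"uz, ``Joint source-channel coding with time-varying channel and side-information,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~2, 2016; arXiv:1312.0932.
\bibitem{ss} S.~Shamai (Shitz) and A.~Steiner, ``A broadcast approach for a single-user slowly fading MIMO channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~10, 2003.
\bibitem{tssd} C.~Tian, A.~Steiner, S.~Shamai (Shitz), and S.~N. Diggavi, ``Successive refinement via broadcast: Optimizing expected distortion of a Gaussian source over a Gaussian fading channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~7, 2008.
\bibitem{ngge} C.~T.~K. Ng, D.~G\"und\"uz, A.~J. Goldsmith, and E.~Erkip, ``Distortion minimization in Gaussian layered broadcast coding with successive refinement,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~11, 2009; arXiv:0705.3099.
\bibitem{gsv} D.~Guo, S.~Shamai (Shitz), and S.~Verd\'u, ``Mutual information and minimum mean-square error in Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~4, 2005.
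\bibitem{bpps} R.~Bustin, M.~Payar\'o, D.~P. Palomar, and S.~Shamai (Shitz), ``On MMSE crossing properties and implications in parallel vector Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~2, 2013; see Lemma~3 of arXiv:1203.5638.
\bibitem{bbbb} R.~E. Barlow, D.~J. Bartholomew, J.~M. Bremner, and H.~D. Brunk, \emph{Statistical Inference under Order Restrictions}. Wiley, 1972.
\bibitem{qs} J.~K.-H. Quah and B.~Strulovici, ``Comparative statics, informativeness, and the interval dominance order,'' \emph{Econometrica}, vol.~77, no.~6, 2009.
\bibitem{madow} W.~G. Madow, ``On the theory of systematic sampling, II,'' \emph{Ann. Math. Statist.}, vol.~20, 1949.
\bibitem{specht} W.~Specht, ``Zur Theorie der elementaren Mittel,'' \emph{Math. Z.}, vol.~74, 1960.
\bibitem{hoeff} W.~Hoeffding, ``Probability inequalities for sums of bounded random variables,'' \emph{J. Amer. Statist. Assoc.}, vol.~58, 1963.
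\bibitem{pp} M.~Payar\'o and D.~P. Palomar, ``Hessian and concavity of mutual information, differential entropy, and entropy power in linear vector Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~8, 2009; arXiv:0903.1945.
\end{thebibliography}

\end{document}
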